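\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\FD}{\mathrm{FD}}
\newcommand{\mFDR}{\mathrm{mFDR}}
\newcommand{\col}{\operatorname{col}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\bh}{\hat\beta}
\newcommand{\rh}{\hat r}
\newcommand{\eps}{\varepsilon}

\title{Finite-sample marginal false discovery bounds for likelihood-based lasso models with arbitrarily correlated noise features}
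\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The marginal false discovery rate of a lasso model is estimated by treating the noise features as uncorrelated. This is believed to be the worst case, but the theorem behind the estimate requires uncorrelated features, a fixed dimension and a consistent fit. We remove these requirements for Gaussian noise features, at the point of the lasso path where the estimated number of false discoveries takes a prescribed value. For least squares, the joint law of the noise scores is dominated, with constant one, by a reference law that involves neither the outcome, the other features nor the sample size. It follows that the estimate is an upper bound with no remainder term, for all $n$, $p$ and correlation matrices. For logistic, Poisson and Cox regression the same holds for sparse fits, under curvature conditions, up to a remainder that is exponentially small in $n$. We show that some remainder is necessary. The results also control the false discovery proportion when the model is chosen from the data on a grid.
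\end{abstract}

\section{Introduction}

The lasso \citep{Tibshirani1996} is often used to choose a few features out of thousands, for continuous, binary or time-to-event outcomes. Its user would like to know how many of the chosen features are there by chance.

Several approaches address this question, among them sample splitting \citep{Wasserman2009}, tests along the solution path \citep{Lockhart2014} and knockoffs \citep{Candes2018}. Dummy-variable methods have recently been extended to generalized linear and Cox models, with guarantees for mutually independent null features \citep{Mehler2026}. All of these require computation beyond the lasso fit.

The marginal false discovery rate (mFDR) of \citet{Breheny2019} is read off the fit itself. It counts only features that are unrelated to the outcome, and estimates the number selected by a sum of normal tail probabilities. \citet{Miller2019} extended it to general likelihoods. Their Theorem~1 shows that the statistic governing the selection of a null feature is asymptotically normal, provided that $p$ is fixed, the score is asymptotically normal, the fit is $\sqrt n$-consistent, and the feature is asymptotically uncorrelated with every other feature. Both papers argue that correlation among the noise features can only make the estimate conservative. Their evidence is an argument for $p=2$ and simulation, and both leave growing $p$ open.

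Closest to our formulation is the work of \citet{Drysdale2019}. They tie the penalty to the norm of the residual, as in the square-root or scaled lasso \citep{Belloni2011,Sun2012}, and control false positives in generalized linear models up to an approximation error. We use their tuning rule. For correlated Gaussian designs, the Gaussian min--max theorem \citep{Thrampoulidis2014} and related tools describe penalized fits through a Gaussian sequence model \citep{Celentano2023,Bellec2022}. Those descriptions are approximate, and they assume that $p/n$ and the condition number of the covariance are bounded.

In this paper we show that, for the noise features, the comparison with a sequence model is exact. Theorem~\ref{thm:ls} treats least squares, with no restriction on the dimensions, the correlation, the outcome or the remaining features. It bounds the probability of every event concerning the noise scores, and the bound is attained on all unsaturated models. Theorem~\ref{thm:lik} treats general likelihoods, allows $p$ to be exponentially large in $n$, and does not assume that the model is correct. Section~\ref{sec:accuracy} turns these results into control of the false discovery proportion and shows that the remainder in Theorem~\ref{thm:lik} cannot be dropped.

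The proofs draw on integral geometry. Exact formulas for random conic programs were given by \citet{Amelunxen2015}, and Kac--Rice calculations were applied to penalized regression by \citet{Taylor2016}. We also use a change of variables like the one behind the Gaussian tube formula \citep{Taylor2006}, an inversion modelled on the angle-sum relations of \citet{McMullen1975}, and conditioning on the active columns as in \citet{Wainwright2009}.

\section{Marginal false discovery rates}

We divide the $p$ features into a set $\cN$ of $m$ noise features and a set $\cA$ containing all the others. The set $\cA$ includes the causal features, the features correlated with them, and any unpenalized covariates such as an intercept. The analyst does not know this division. A marginal false discovery is the selection of a member of $\cN$. Except in Section~\ref{sec:fixedp}, we assume the following.

\begin{description}
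\item[(N)] The $n$ rows of $X_\cN$ are independent $N(0,\Sigma)$ vectors, with $\Sigma_{jj}=1$, and $X_\cN$ is independent of $(y,X_\cA)$.
\end{description}

All probabilities are conditional on $(y,X_\cA)$, so no model for the outcome is assumed. We write $\varphi$ and $\Phi$ for the standard normal density and distribution function, and $P_F$ for the orthogonal projection onto $\col(X_F)$.

\subsection{Penalized likelihood optimization}

Let $f(\eta)$ be the negative log-likelihood as a function of the linear predictor $\eta\in\R^n$. We take $f$ to be convex and twice continuously differentiable. The lasso minimizes $f(X\beta)/n+\lambda\|\beta\|_1$, where $\|\cdot\|_1$ omits the unpenalized coordinates. Define the residual $r(\eta)=-\nabla f(\eta)$, and put $\rh=r(X\bh)$. The Karush--Kuhn--Tucker (KKT) conditions are
\begin{equation}\label{eq:kkt}
X^T\rh\in n\lambda\,\partial\|\bh\|_1 .
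\end{equation}
We estimate the number and the rate of marginal false discoveries by
\begin{equation}\label{eq:fdhat}
\widehat\FD=2p\,\Phi\Big(-\frac{n\lambda}{\|\rh\|}\Big),\qquad
\widehat\mFDR=\frac{\widehat\FD}{\#\{j:\bh_j\ne0\}} .
\end{equation}
This is the estimate of \citet{Miller2019}, with their model-based score variance $x_j^T\nabla^2f(X\bh)x_j$ replaced by $\|\rh\|^2$. A larger variance estimate gives a larger $\widehat\FD$. In particular, the least squares estimate of \citet{Breheny2019} is never smaller than \eqref{eq:fdhat}.

Fix $t>0$. A lasso solution is \emph{calibrated at level $t$} if $n\lambda=t\|\rh\|>0$. This is the point of the path at which $\widehat\FD$ equals the prescribed number $2p\Phi(-t)$. Its vector of \emph{noise scores} is
\[
s=X_\cN^T\rh/\|\rh\|\in\cC=[-t,t]^m .
\]
By \eqref{eq:kkt}, a noise feature $j$ can be selected only if $|s_j|=t$.

\subsection{A reference distribution}

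Let $Z\sim N(0,\Sigma)$, and define
\begin{equation}\label{eq:ref}
b^\circ\in\arg\min_b\big\{\tfrac12b^T\Sigma b-Z^Tb+t\|b\|_1\big\},\qquad S^\circ=Z-\Sigma b^\circ .
\end{equation}
The law of $S^\circ$ depends only on $\Sigma$ and $t$.

\begin{lemma}\label{lem:iso}
For every $\Sigma$ with unit diagonal, $\P(|S^\circ_j|=t)\le2\Phi(-t)$, with equality if $\Sigma=I$.
\end{lemma}

\begin{proof}
Write $Z=\Sigma^{1/2}\xi$ with $\xi$ standard normal. By the KKT conditions, $S^\circ$ is $\Sigma^{1/2}$ times the projection of $\xi$ onto the symmetric convex set $\{v:\Sigma^{1/2}v\in\cC\}$. Hence $S_j^\circ$ is an odd, $1$-Lipschitz function of $\xi$, and $\P(S^\circ_j\le0)\ge1/2$. The Gaussian isoperimetric inequality \citep{Borell1975} states that the $x$-neighborhood of a set of Gaussian measure at least $1/2$ has measure at least $\Phi(x)$. So $\P(S_j^\circ>x)\le\Phi(-x)$, and we let $x\uparrow t$. If $\Sigma=I$, then $S_j^\circ$ is $Z_j$ truncated at $\pm t$.
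\end{proof}

We will decompose this law according to the selected set. Suppose that $\Sigma$ is nonsingular. A \emph{signed set} $F$ is a subset of $\cN$ with a sign $\sigma_j$ attached to each element. Let $\tau_F=(\sigma_jt)_{j\in F}$, let $Q_F$ be the conditional law of $Z$ given $Z_F=\tau_F$, and put
\[
b^F=\Sigma_{FF}^{-1}(Z_F-\tau_F),\qquad \pi_F^\circ=\P(\sigma_jb^F_j>0\text{ for all }j\in F),\qquad\pi^\circ_\emptyset=1 .
\]
The vector $Z-\Sigma_{\cdot F}b^F$ is independent of $Z_F$ and has law $Q_F$. The KKT conditions for \eqref{eq:ref} therefore give
\begin{equation}\label{eq:faces}
\P(S^\circ\in B)=\sum_F\pi_F^\circ\,Q_F(B\cap\cC).
\end{equation}
They also show that, almost surely, $b^\circ_j\ne0$ exactly when $|S_j^\circ|=t$.

The same laws $Q_F$ arise in the regression problem. Regressing the other noise features on $X_F$ leaves a Gaussian matrix that is independent of $X_F$. Hence, if $w$ is a function of $X_F$,
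\begin{equation}\label{eq:cond}
\|w\|=1\text{ and }X_F^Tw=\tau_F\quad\Longrightarrow\quad X_\cN^Tw\mid X_F\ \sim\ Q_F .
\end{equation}
Both \eqref{eq:faces} and \eqref{eq:cond} remain true if each feature has its own threshold $t_j>0$.

\subsection{Marginal false discovery rate bounds for least squares}

The idea of the argument is that calibration fixes the length of the residual, so that \eqref{eq:cond} applies to every active set. It then remains to show that the probability that all features in $F$ are active, in the model whose noise features are those in $F$, is at most $\pi_F^\circ$.

\begin{theorem}\label{thm:ls}
Let $f(\eta)=\frac12\|y-\eta\|^2$, and let $n$, $p$, $\Sigma$, $y$, $X_\cA$ and $t>0$ be arbitrary. All solutions calibrated at level $t$ have the same noise scores, and for every Borel set $B\subset\R^m$,
\begin{equation}\label{eq:main}
\P(\text{a calibrated solution exists and }s\in B)\le\P(S^\circ\in B).
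\end{equation}
Consequently each noise feature is selected with probability at most $2\Phi(-t)$, and the number $\FD$ of noise features selected by calibrated solutions satisfies
\[
\E(\FD)\le2m\Phi(-t)\le\widehat\FD .
\]
Furthermore, suppose that $\Sigma$ is nonsingular and $y\notin\col(X_\cA)$. Then \eqref{eq:main} is an equality whenever every vector in $B$ has fewer than $n-\rank X_\cA$ coordinates equal to $\pm t$.
\end{theorem}

Under the conditions of the last part, Markov's inequality and Lemma~\ref{lem:iso} show that a calibrated solution exists with probability at least $1-2m\Phi(-t)/(n-\rank X_\cA)$. If also $p<n$ and $\Sigma=I$, the number of noise scores equal to $\pm t$ is exactly binomial with parameters $m$ and $2\Phi(-t)$, so the bound cannot be improved.

We deduce the theorem from a statement about convex programs.

\begin{proposition}\label{prop:dual}
Let $h:\R^n\to\R\cup\{\infty\}$ be convex and lower semicontinuous, with $h(0)<\infty$. Consider the problem
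\begin{equation}\label{eq:dual}
\text{minimize }h(w)\quad\text{subject to}\quad\|w\|\le1,\quad X_\cN^Tw\in\cC .
\end{equation}
Let $\cE$ be the event that every minimizer has norm one. On $\cE$ the minimizer $\hat w$ is unique, and $\P(\cE,\ X_\cN^T\hat w\in B)\le\P(S^\circ\in B)$ for every Borel set $B$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:ls}]
Let $\mathcal D$ be the set of $w$ such that $|x_j^Tw|\le t$ for penalized $j\in\cA$ and $x_j^Tw=0$ for unpenalized $j$. Take $h(w)=-y^Tw$ on $\mathcal D$ and $h=\infty$ elsewhere. If $\bh$ is calibrated and $w\in\mathcal D$ is feasible in \eqref{eq:dual}, then
\[
y^Tw=\rh^Tw+w^TX\bh\le\|\rh\|+t\|\bh\|_1 .
\]
Equality forces $w=\rh/\|\rh\|$, and by \eqref{eq:kkt} this vector is feasible and gives equality. Thus $\cE$ holds and $s=X_\cN^T\hat w$. Proposition~\ref{prop:dual} gives \eqref{eq:main}, and Lemma~\ref{lem:iso} gives its consequences.

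For the last part, let $|F|<n-\rank X_\cA$ and consider the model with features $\cA\cup F$. Almost surely $y$ is not in their span. The minimizer of $\|y-X\beta\|+t\|\beta\|_1$ in this model then has a nonzero residual, so it is calibrated. Both sides of \eqref{eq:main} are now probability measures, and so they are equal for this model. In particular, its noise scores equal $\tau_F$ with probability $\pi_F^\circ$. On that event the scores of all the noise features have law $Q_F$, by \eqref{eq:cond}. If they lie in $\cC$, the fit is also a calibrated solution of the full model. Summing over $F$ and using \eqref{eq:faces} gives the reverse inequality in \eqref{eq:main}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:dual}]
Uniqueness holds because the minimizers form a convex subset of the sphere. In Steps 1--3 we assume that $h$ is finite, smooth and strongly convex, and that $\Sigma$ is nonsingular. Let $w_0$ minimize $h$ over the unit ball. We write $e_k$ for the $k$th elementary symmetric function of the eigenvalues of a matrix, with $e_0=1$.

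\medskip\noindent\emph{Step 1: one constraint.}
For $g\in\R^n$ and $a>0$, let $w=w(g,a)$ minimize $h$ over the unit ball subject to $g^Tw\le a$. We have $w\ne w_0$ exactly when $g$ lies in $U_a=\{g:g^Tw_0>a\}$, and then
\begin{equation}\label{eq:one}
\nabla h(w)+\nu w+\gamma g=0,\quad g^Tw=a,\quad\gamma>0,\quad\nu\ge0,\quad\nu(1-\|w\|)=0 .
\end{equation}
On $U_a$ we have $\|g\|>a$, so $g$ and $w$ are linearly independent whenever $\|w\|=1$. The multipliers are therefore unique.

Call $(g,a)$ \emph{good} if $g\in U_a$ and $\nu>0$. By the implicit function theorem, the good pairs form an open set on which $w$ is smooth. Differentiate \eqref{eq:one} there in a direction $(\dot g,\dot a)$ with $\dot a=w^T\dot g$. This gives $g^T\dot w=w^T\dot w=0$ and
\begin{equation}\label{eq:H}
\dot w=-H\dot g,\qquad H=\gamma\,\big\{\Pi(\nabla^2h(w)+\nu I)\Pi\big\}^{+},
\end{equation}
where $\Pi$ projects onto $\{w,g\}^\perp$ and $+$ denotes the pseudoinverse. The matrix $H$ is positive semidefinite, and $Hw=Hg=0$. We claim that, for $g\sim N(0,I_n)$ and all $k\ge0$,
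\begin{equation}\label{eq:coef}
k!\,\E\big[e_k(H);\ (g,a)\text{ good}\big]\le\int_0^\infty x^k\varphi(a+x)\,dx .
\end{equation}

Fix $a$, and suppose $w_0\ne0$, since otherwise $U_a$ is empty. Put $\omega(g)=w/\|w\|$ on $U_a$. Locally, $w$ is a continuous selection from two smooth functions of $g$, one obtained by imposing $\|w\|=1$ and the other by omitting the ball. Hence $\omega$ is locally Lipschitz. Almost everywhere, the derivative of $w$ is that of the first function if $\nu>0$ and that of the second if $\nu=0$. For the second function, \eqref{eq:H} holds for $\dot g\perp w$ with $\Pi$ replaced by the projection onto $g^\perp$. In both cases the compression of $-\partial\omega$ to $\omega^\perp$ is a positive semidefinite matrix $M$, and $e_k(M)=e_k(H)$ at good pairs. Since $\omega^T\partial\omega=0$,
\[
\det(I-\eps\,\partial\omega)=\det(I+\eps M)=\sum_k\eps^ke_k(M).
\]

For $\eps>0$, the map $g\mapsto z=g-\eps\omega(g)$ is a bijection from $U_a$ onto the half-space $\{z:z^Tw_0+\eps\|w_0\|>a\}$. To see this, minimize $h$ over the unit ball subject to the convex constraint $z^Tw+\eps\|w\|\le a$. The half-space is the set of $z$ for which the unique minimizer differs from $w_0$. The KKT conditions are then exactly \eqref{eq:one} with $g=z+\eps w/\|w\|$, and this formula gives the inverse map.

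Let $a_0=a/\|w_0\|\ge a$. Changing variables in the Gaussian measure of the half-space, we get
\[
\Phi(\eps-a_0)=\E\big[e^{\eps g^T\omega-\eps^2/2}\det(I+\eps M);\ g\in U_a\big].
\]
After multiplication by $e^{\eps^2/2-\eps a}$, this reads
\[
\int_{a_0}^\infty e^{\eps(x-a)}\varphi(x)\,dx=\E\big[e^{\eps(g^T\omega-a)}\det(I+\eps M);\ g\in U_a\big].
\]
Now $g^T\omega=a/\|w\|\ge a$. Both sides are therefore convergent power series in $\eps$ in which every term is nonnegative. The coefficient of $\eps^k$ is at least $\E[e_k(M);U_a]$ on the right, and at most $\int_0^\infty x^k\varphi(a+x)\,dx/k!$ on the left. This proves \eqref{eq:coef}.

\medskip\noindent\emph{Step 2: several constraints.}
Let $G$ be an $n\times d$ standard Gaussian matrix and $\cK\subset\R^d$ an open cone. For $\kappa\in\R^d$, let $E_\kappa$ be the event that
\[
\nabla h(w)+\nu w+Gb=0,\qquad G^Tw=\kappa
\]
for some unit vector $w$, some $\nu>0$, and some $b\in\cK$ with $\kappa^Tb>0$. We claim that, with $\xi\sim N(0,I_d)$,
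\begin{equation}\label{eq:kr}
\P(E_\kappa)\le\P(\xi-\kappa\in\cK)\quad\text{for almost every }\kappa .
\end{equation}

On $E_\kappa$, put $\theta=b/\|b\|$, $a=\kappa^T\theta$ and $g=G\theta$. Then $w=w(g,a)$, and $(g,a)$ is good unless $\kappa=G^Tw_0$. Apart from this one value, $\kappa$ thus lies in the image of the smooth map
\[
(\theta,a)\mapsto\kappa=G^Tw(G\theta,a),
\]
defined for unit vectors $\theta\in\cK$ and $a>0$ such that $(G\theta,a)$ is good.

To find its Jacobian, let the columns of $T$ be an orthonormal basis of $\theta^\perp$, and put $G'=GT$. By \eqref{eq:H}, the direction $\dot\theta=Tv$, $\dot a=w^TG'v$ moves $\kappa$ by $-TG'^THG'v$. Since $\theta^T\kappa=a$, the direction $\dot\theta=0$, $\dot a=1$ moves $\theta^T\kappa$ at unit speed. The absolute Jacobian is therefore $\det(G'^THG')$.

For fixed $(\theta,a)$, the matrix $G'$ is standard Gaussian and independent of $g$. Given $g$, the vector $T^T\kappa=G'^Tw$ is $N(0,I_{d-1})$. It is independent of $G'^THG'$, because $Hw=0$. The Cauchy--Binet formula gives $\E\{\det(G'^THG')\mid g\}=(d-1)!\,e_{d-1}(H)$. Write $\varphi_k$ for the standard normal density on $\R^k$ and $d\theta$ for surface measure on the unit vectors of $\cK$. For measurable $\psi\ge0$, the area formula and \eqref{eq:coef} give
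\begin{align*}
\int\psi(\kappa)\P(E_\kappa)\,d\kappa
&\le\int d\theta\int_0^\infty da\int\psi(a\theta+Tv)\varphi_{d-1}(v)\,dv\int_0^\infty x^{d-1}\varphi(a+x)\,dx\\
&\le\int\psi(\kappa)\Big\{\int d\theta\int_0^\infty\varphi_d(\kappa+x\theta)\,x^{d-1}dx\Big\}\,d\kappa .
\end{align*}
The expression in braces is $\P(\xi-\kappa\in\cK)$, which proves \eqref{eq:kr}.

\medskip\noindent\emph{Step 3: summing over active sets.}
Give each feature its own threshold $t_j$. For a signed set $F$, let $A_F$ be the event that
\[
\nabla h(w)+\nu w+X_Fb=0,\qquad X_F^Tw=\tau_F
\]
for some unit vector $w$, some $\nu>0$, and some $b$ with $\sigma_jb_j>0$ for all $j\in F$. On $A_F$, the vector $w$ is the unique minimizer of \eqref{eq:dual} with the constraints outside $F$ removed, so it is a function of $X_F$.

Write $\Sigma_{FF}=LL^T$ and $X_F=GL^T$. Apply \eqref{eq:kr} with $\kappa=L^{-1}\tau_F$, taking $\cK$ to be the image under $L^T$ of the orthant with signs $\sigma$. For almost every vector of thresholds, we obtain $\P(A_F)\le\pi_F^\circ$ for all $F$. Now let $\hat w$ solve \eqref{eq:dual}. If the ball has a positive KKT multiplier, then $A_F$ holds with $w=\hat w$, where $F$ is the signed support of the other multipliers. By \eqref{eq:cond} and \eqref{eq:faces},
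\begin{equation}\label{eq:smooth}
\P(\text{the ball has a positive multiplier},\ X_\cN^T\hat w\in B)\le\sum_F\P(A_F)Q_F(B\cap\cC)\le\P(S^\circ\in B).
\end{equation}

\medskip\noindent\emph{Step 4: passing to the limit.}
For general $h$, take its Moreau envelope with parameter $1/k$, mollify it with error at most $1/k$ on the unit ball, and add $\|w\|^2/k$. The resulting functions $h_k$ are smooth and strongly convex. On the ball they converge pointwise to $h$, and $\liminf h_k(w_k)\ge h(w)$ whenever $w_k\to w$. Let $\Sigma_k=(1-1/k)\Sigma+I/k$, and couple the designs so that they converge almost surely. Fix $\rho\in(0,1)$. Choose threshold vectors tending to $(t,\dots,t)$ for which \eqref{eq:smooth} applies to the $k$th problem with radius $\rho$, after rescaling $w$ by $\rho$.

For radius $\rho$ or $1$, every limit point of minimizers of the approximating problems is a minimizer of the limiting problem. Indeed, if $w$ is feasible in the limit, then $(1-u)w$ is eventually feasible for each $u\in(0,1)$, and $h((1-u)w)\le(1-u)h(w)+uh(0)$. The same argument shows that $S^\circ$, as a function of $\xi$, depends continuously on $\Sigma$ and the thresholds.

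On $\cE$, the approximating minimizers for radius $1$ tend to $\hat w$, so their norms eventually exceed $\rho$. From then on, the ball of radius $\rho$ has a positive multiplier. Also on $\cE$, every minimizer of the limiting problem with radius $\rho$ has norm $\rho$, since otherwise it would solve \eqref{eq:dual}. It is therefore a unique point $\hat w_\rho$, and $\hat w_\rho\to\hat w$ as $\rho\uparrow1$. Apply \eqref{eq:smooth} to a bounded continuous test function $\psi\ge0$, and use Fatou's lemma as $k\to\infty$ and then as $\rho\uparrow1$. This gives $\E[\psi(X_\cN^T\hat w);\cE]\le\E\psi(S^\circ)$, which implies the inequality for Borel sets.
\end{proof}

\subsection{Marginal false discovery rate bounds for general likelihoods}

For other likelihoods, $\lambda/\|\rh\|$ need not be monotone along the path, and calibration is no longer a convex problem. We show that this matters only with exponentially small probability.

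Suppose that the lasso on $X_\cA$ alone has a solution $\beta_0$ calibrated at level $t$, with linear predictor $\eta_0$ and residual $r_0$. By continuity of the residual in $\lambda$, this is so whenever the unpenalized fit on $X_\cA$ exists and has a nonzero residual. Put $W=\nabla^2f(\eta_0)$. Let $\Omega$ be a compact convex set containing $\eta_0$, let $1\le d\le p$ be an integer, and let $K\ge1$ and $\delta>0$. We use three conditions.

\begin{description}
\item[(C1)] Stable curvature: $K^{-1}W\preceq\nabla^2f(\eta)\preceq KW$ for $\eta\in\Omega$.
\item[(C2)] Nondegenerate information: $W\preceq KI$, $\tr W\ge n/K$, and $X_\cA^TWX_\cA\succeq K^{-1}X_\cA^TX_\cA\succ0$.
\item[(C3)] No saturation: $|\cA|\le\delta n$, $d\log(ep/d)\le\delta n$, and $\|P_\cA r_0\|\le\delta\|r_0\|$.
\end{description}

None of these involves $\Sigma$ or a true coefficient vector. By \eqref{eq:kkt}, the last inequality in (C3) holds as soon as $|\cA|\,t^2\le\delta^2\lambda_{\min}(X_\cA^TX_\cA)$. Conditions (C1) and (C2) are discussed in Section~\ref{sec:models}.

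Call a calibrated solution \emph{regular} if $X\bh\in\Omega$ and it selects at most $d$ noise features. The second requirement certainly holds if it selects at most $d$ features in all.

\begin{theorem}\label{thm:lik}
For each $K$ there are constants $\delta,c,C>0$, depending only on $K$, with the following properties. Let $\Sigma$ be nonsingular, with any condition number, and assume (C1)--(C3).

\smallskip\noindent(a) For every Borel set $B$,
\[
\P(\text{some regular solution has }s\in B)\le\P(S^\circ\in B)+Ce^{-cn}.
\]
The number $\FD$ of noise features selected by regular solutions satisfies $\E(\FD)\le2m\Phi(-t)+Ce^{-cn}$.

\smallskip\noindent(b) Let $n\to\infty$ with $K$ fixed. Suppose that $\Omega$ contains a sup-norm ball of fixed radius about $\eta_0$, that $\|r_0\|^2=O(n)$, and that $m\Phi(-t)=o(d)$. Suppose also that $L(\ell+L/n)\to0$, where $L=d\log(np)$ and $\ell=\max_i(P_\cA)_{ii}$. Then a regular solution exists with probability tending to one, and the total variation distance between the law of its noise scores and the law of $S^\circ$ tends to zero.
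\end{theorem}

\begin{proof}
All constants depend only on $K$, and $\delta$ is chosen last. Write $\|v\|_W^2=v^TWv$.

\medskip\noindent\emph{Step 1: extending the residual beyond $\Omega$.}
Put $k_\pm=(K\pm K^{-1})/2$ and $N(\eta)=r(\eta)+k_+W\eta$. By (C1),
\[
|v^T\{N(\eta)-N(\eta')\}|\le k_-\|v\|_W\|\eta-\eta'\|_W\qquad(\eta,\eta'\in\Omega,\ v\in\R^n).
\]
Let $\Pi\eta$ be a nearest point of $\Omega$ to $\eta$ in the seminorm $\|\cdot\|_W$, and define $\tilde r(\eta)=N(\Pi\eta)-k_+W\eta$. This does not depend on the choice of nearest point, and it equals $r(\eta)$ on $\Omega$. The map $\Pi$ is nonexpansive in the seminorm. Hence, for any $\eta,\eta'$, the vectors $\Delta=\eta'-\eta$ and $e=\tilde r(\eta)-\tilde r(\eta')$ satisfy
\begin{equation}\label{eq:mono}
e^T\Delta\ge\|\Delta\|_W^2/K,\qquad\|e\|\le K^{3/2}\|\Delta\|_W .
\end{equation}
In Steps 3--5, residuals are computed with $\tilde r$.

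\medskip\noindent\emph{Step 2: a likely event.}
For $F\subset\cN$, let $\cG_F$ be the event that $X_F$ has full column rank, that $\|P_Fr_0\|\le\delta_1\|r_0\|$, and that
\begin{equation}\label{eq:good}
\|a\|+\|x\|\le C_1\|a+x\|_W\qquad\text{for all }a\in\col(X_\cA),\ x\in\col(X_F).
\end{equation}
These events decrease as $F$ grows. We claim that there is a $C_1$ such that, for any fixed $\delta_1>0$ and small enough $\delta$,
\[
\P(\cG_F^c)\le\epsilon_n=Ce^{-c_1n}\qquad\text{whenever }|F|\le2d,
\]
where $c_1>0$ depends only on $K$ and $\delta_1$.

Since $\Sigma$ is nonsingular, $\col(X_F)=\col(G)$ for a standard Gaussian matrix $G$ with $|F|\le2\delta n$ columns. By concentration on the sphere, a fixed unit vector $v$ satisfies
\begin{equation}\label{eq:sphere}
\P\big(\|P_Fv\|^2>C(|F|+u)/n\big)\le2e^{-u}\qquad(u>0).
\end{equation}
This handles $P_Fr_0$. Next let $M$ be $W^{1/2}$ followed by the projection orthogonal to $W^{1/2}\col(X_\cA)$. Its operator norm is at most $\sqrt K$, and $\tr M^TM\ge n/K-|\cA|K\ge n/(2K)$. Gaussian concentration and a net on the unit sphere of $\R^F$ show that, outside an event of exponentially small probability, $\|Gb\|\le3\sqrt n\|b\|$ and $\|MGb\|\ge c\sqrt n\|b\|$ for all $b$. Then $\|a+x\|_W\ge\|Mx\|\ge c\|x\|/3$, and (C2) gives $\|a\|\le\sqrt K(\|a+x\|_W+\sqrt K\|x\|)$. This proves \eqref{eq:good}.

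\medskip\noindent\emph{Step 3: on $\cG_F$, the model $\cA\cup F$ has exactly one calibrated solution.}
In this step $X=[X_\cA,X_F]$. Let $J$ be the $\ell_1$ penalty, with or without the constraints $\sigma_j\beta_j\ge0$ for $j\in F$. By \eqref{eq:mono} and \eqref{eq:good}, the map $\beta\mapsto-X^T\tilde r(X\beta)$ is Lipschitz and strongly monotone. So for each $\Lambda>0$, the relation $X^T\tilde r(X\beta)\in\Lambda\,\partial J(\beta)$ has a unique solution $\beta_\Lambda$. Call its residual $r_\Lambda$. Calibration means that $\Lambda=t\|r_\Lambda\|$.

For two coefficient vectors, write the difference of their linear predictors as $\Delta=a+x$, as in \eqref{eq:good}, and let $e$ be as in \eqref{eq:mono}. Then $D=\max(\|e\|,\|a\|+\|x\|)$ defines a distance between them, and
\[
e^T\Delta\ge(\|a\|+\|x\|)\,D/C_2
\]
for a constant $C_2\ge1$. Put $|r|_*=\max(\|P_\cA r\|,\|P_Fr\|)$. Fix $\delta_1=1/(24C_2^3)$ and take $\delta\le\delta_1$, so that $|r_0|_*\le\delta_1\|r_0\|$.

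For $\Delta=X(\beta_{\Lambda'}-\beta_\Lambda)$, monotonicity of $\partial J$ gives $(r_\Lambda-r_{\Lambda'})^T\Delta\le(\Lambda/\Lambda'-1)\,r_{\Lambda'}^T\Delta$. Therefore
\begin{equation}\label{eq:lip}
D(\beta_\Lambda,\beta_{\Lambda'})\le C_2\,|\Lambda/\Lambda'-1|\,|r_{\Lambda'}|_* .
\end{equation}
Let $\Lambda_0=t\|r_0\|$ and $\Delta=X(\beta_{\Lambda_0}-\beta_0)=a+x$. Adding the subgradient inequalities for $\beta_0$ and $\beta_{\Lambda_0}$ gives $(r_0-r_{\Lambda_0})^T\Delta\le r_0^Tx$. Hence
\begin{equation}\label{eq:oracle}
D(\beta_{\Lambda_0},\beta_0)\le C_2\|P_Fr_0\|,\qquad|r_{\Lambda_0}|_*\le(1+C_2)\delta_1\|r_0\| .
\end{equation}

It follows that $\|r_\Lambda-r_0\|\le\|r_0\|/(8C_2)$ for $\Lambda\in[\Lambda_0/2,2\Lambda_0]$. The continuous map $\Lambda\mapsto t\|r_\Lambda\|$ sends this interval into itself, so it has a fixed point $\Lambda_*$ there. At this point $|r_{\Lambda_*}|_*\le\|r_{\Lambda_*}\|/(2C_2)$. If $\Lambda>0$ is any fixed point, then \eqref{eq:lip} gives
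\[
|\Lambda-\Lambda_*|\le t\|r_\Lambda-r_{\Lambda_*}\|\le|\Lambda-\Lambda_*|/2,
\]
so the fixed point is unique. Finally, $|\Lambda_*/\Lambda_0-1|\le D(\beta_{\Lambda_*},\beta_0)/\|r_0\|$. Combining this with \eqref{eq:lip} and \eqref{eq:oracle}, we find
\begin{equation}\label{eq:close}
D(\beta_{\Lambda_*},\beta_0)\le2C_2\|P_Fr_0\| .
\end{equation}

\medskip\noindent\emph{Step 4: inverting over active sets.}
For a signed set $F$, let $A_F$ now be the event that $\cG_F$ holds and the sign-constrained calibrated solution of Step 3 has $\beta_j\ne0$ for all $j\in F$. Let $w_F$ be its residual divided by its norm, and put $\pi_F=\P(A_F)$. On $A_F$ we have $X_F^Tw_F=\tau_F$.

Fix a signed set of size at most $d$, and let $E,F,T$ range over its subsets. On $\cG_T$, Step 3 shows that there is exactly one $F\subset T$ for which $A_F$ holds and $\sigma_jx_j^Tw_F\le t$ for all $j\in T\setminus F$. It is the support of the calibrated solution for $T$. Off $\cG_T$ there are at most $2^{|T|}$ such $F$. Taking expectations and using \eqref{eq:cond}, we get
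\begin{equation}\label{eq:system}
\Big|\sum_{F\subset T}\pi_F\,\Gamma(F,T)-1\Big|\le2^{|T|}\epsilon_n,\qquad
\Gamma(F,T)=Q_F\{z:\sigma_jz_j\le t\text{ for }j\in T\setminus F\}.
\end{equation}

For $E\subset F$, let $\Psi(E,F)=\P(\sigma_jb^F_j>0\text{ for all }j\in F\setminus E)$. Consider minimizing $\frac12b^T\Sigma_{TT}b-(Z_T-\tau_T)^Tb$ subject to $\sigma_jb_j\ge0$ for $j\in T\setminus E$. Decomposing by the support of the unique minimizer, as in \eqref{eq:faces}, gives
\[
\sum_{F:\,E\subset F\subset T}\Psi(E,F)\,\Gamma(F,T)=1 .
\]
Set $\Gamma$ and $\Psi$ to zero on pairs that are not nested in this way. The identity then says that $\Psi\Gamma=\zeta$, where $\zeta(E,T)=1\{E\subset T\}$. The nonzero entries of $\zeta^{-1}$ are $\pm1$, so $\Gamma^{-1}=\zeta^{-1}\Psi$ satisfies $|\Gamma^{-1}(F,T)|\le2^{|T\setminus F|}$. Also $\pi_F^\circ=\Psi(\emptyset,F)$ solves \eqref{eq:system} with no error. Therefore
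\begin{equation}\label{eq:pi}
|\pi_T-\pi_T^\circ|\le\sum_{F\subset T}2^{|F|}\epsilon_n\,2^{|T\setminus F|}=4^{|T|}\epsilon_n .
\end{equation}

\medskip\noindent\emph{Step 5: conclusion.}
There are at most $N_d=(2ep/d)^d$ signed sets of size at most $d$. By (C3), $4^dN_d^2\le e^{5\delta n}$ and $p\le e^{\delta n}$. We take $\delta\le c_1/12$, so that $p\,4^dN_d^2\epsilon_n\le Ce^{-c_1n/2}$.

Suppose that $\cG_F$ holds for all $|F|\le d$. A regular solution with signed noise support $F$ has its linear predictor in $\Omega$, where $\tilde r=r$. It must therefore be the solution of Step 3, so $A_F$ holds and $s=X_\cN^Tw_F$. By \eqref{eq:cond}, the probability in (a) is at most
\[
N_d\epsilon_n+\sum_{|F|\le d}\pi_F\,Q_F(B\cap\cC).
\]
Now \eqref{eq:pi} and \eqref{eq:faces} prove the first claim of (a). For the second, take $B=\{z:|z_j|=t\}$, apply Lemma~\ref{lem:iso}, and sum over $j$.

For (b), let $E_F=A_F\cap\{X_\cN^Tw_F\in\cC\}$. If $F\ne F'$, then Step 3, applied without sign constraints to the union of the two sets, gives $\P(E_F\cap E_{F'})\le\epsilon_n$. By Bonferroni's inequality, \eqref{eq:pi} and Lemma~\ref{lem:iso}, some $E_F$ with $|F|\le d$ occurs with probability at least $1-2m\Phi(-t)/d-Ce^{-cn}$.

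By \eqref{eq:sphere} and a union bound, with probability tending to one we have $\|P_Fv\|^2\le CL/n$ for all $|F|\le d$, whenever $v$ is $r_0/\|r_0\|$ or a coordinate vector. Then \eqref{eq:close} gives $\|a\|+\|x\|=O(\sqrt L)$ for the difference $a+x$ between the fitted linear predictor and $\eta_0$. Hence
\[
\|a+x\|_\infty\le\sqrt\ell\,\|a\|+\sqrt{CL/n}\,\|x\|\to0 .
\]
The linear predictor thus lies in $\Omega$, and the fit is a regular solution of the full lasso problem. Convergence in total variation follows by applying (a) to $B$ and to its complement.
\end{proof}

\subsection{Likelihood models}\label{sec:models}

\subsubsection{Logistic and Poisson regression}

Here $\rh$ is the outcome minus its fitted mean, and the Hessian is diagonal. Its entries are $e^{\eta_i}/(1+e^{\eta_i})^2$ for logistic regression and $e^{\eta_i}$ for Poisson regression. Take $\Omega=[-R,R]^n$. If $\eta_0\in\Omega$ and $X_\cA$ has full column rank, then (C1) and (C2) hold with $K$ depending only on $R$. The analyst can check from the fitted model that $X\bh\in\Omega$ and that at most $d$ features are selected.

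\subsubsection{Cox regression}

For the partial likelihood, $\rh$ is the vector of martingale residuals. The form $v^T\nabla^2f(\eta)v$ is a sum, over the events, of the variance of $v$ on the risk set under weights proportional to $e^{\eta_i}$. On $\Omega=\{\eta:\|\eta-\eta_0\|_\infty\le R\}$ the normalized weights change by a factor of at most $e^{2R}$, and so does each variance. Thus (C1) holds with $K=e^{2R}$.

The first part of (C2) holds when the fitted cumulative hazards are at most $K$, since $W$ is bounded by the diagonal matrix that they form. The other two parts ask that the information be of order $n$. The outcome $y$ in (N) includes the censoring indicators, and nothing else is assumed about censoring.

\subsubsection{An exact variant for any likelihood}

The remainder and conditions (C1)--(C3) can be removed if the estimator is changed. Let $f$ be bounded below, fix $R>0$, and minimize
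\[
f(X\beta+e)+R\|e\|+tR\|\beta\|_1
\]
over $\beta$ and an offset $e\in\R^n$. Suppose that a solution has $\hat e\ne0$, and put $\rh=r(X\bh+\hat e)$. The KKT conditions give $\rh=R\hat e/\|\hat e\|$ and $X^T\rh\in tR\,\partial\|\bh\|_1$.

Take $h(w)=f^*(-Rw)$ on $\mathcal D$ and $h=\infty$ elsewhere, where $f^*$ is the convex conjugate. Every $w$ that is feasible in \eqref{eq:dual} satisfies
\[
h(w)\ge-f(X\bh+\hat e)-tR\|\bh\|_1-R\|\hat e\|,
\]
with equality exactly at $w=\rh/R$. Proposition~\ref{prop:dual} therefore gives \eqref{eq:main} for this estimator, on the event $\hat e\ne0$, for all $n$, $p$ and $\Sigma$.

\section{Accuracy and control}\label{sec:accuracy}

\subsection{Choosing the level from the data}

In practice one chooses the largest model whose $\widehat\mFDR$ is below a target $q$. A bound on the mean at a fixed level does not justify this. Because \eqref{eq:main} bounds the whole distribution, we can cover such choices.

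\begin{corollary}\label{cor:fdp}
Consider least squares with $\Sigma$ nonsingular. Fix levels $t_1,\dots,t_J$, put $\mu_i=2p\Phi(-t_i)$, and let $\eps>0$. With probability at least
\[
1-\frac{3+4\log(ep)}{\eps^2}\sum_{i=1}^J\frac1{\mu_i},
\]
every solution calibrated at one of these levels has $\FD\le(1+\eps)\widehat\FD$. On that event, any of these solutions with $\widehat\mFDR\le q$ has a proportion of marginal false discoveries of at most $(1+\eps)q$. The same holds for regular solutions of a general likelihood, with $JCe^{-cn}$ subtracted from the probability, if (C1)--(C3) hold at each level.
\end{corollary}

\begin{proof}
Let $V$ be the size of the support of $b^\circ$ at level $t_i$. It is the model size of a lasso with the nonsingular design $\Sigma^{1/2}$ and standard Gaussian noise. For such a lasso with $m$ features, \citet[inequality (3.39) of the arXiv version]{Bellec2021} prove that
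\[
\operatorname{Var}(V)\le3\,\E V+4\,\E V\,\log\{em/\max(1,\E V)\}.
\]
Lemma~\ref{lem:iso} gives $\E V\le\mu_i$. By Chebyshev's inequality, $\P\{V>(1+\eps)\mu_i\}\le\{3+4\log(ep)\}/(\eps^2\mu_i)$. Theorem~\ref{thm:ls} or Theorem~\ref{thm:lik} transfers this bound to $\FD$, and we sum over $i$.
\end{proof}

For a geometric grid the sum is of order $1/\min_i\mu_i$. The procedure is thus asymptotically valid, uniformly in $\Sigma$, once the smallest tolerated number of false discoveries is large compared with $\log p$.

\subsection{The remainder is necessary}

The exact inequality of Theorem~\ref{thm:ls} fails for general likelihoods, already for weighted least squares with a single feature.

\begin{proposition}\label{prop:counter}
Let $f(\eta)=\frac12(y-\eta)^TW(y-\eta)$, where $W\succ0$ and $y\neq0$ is not an eigenvector of $W$. Let the only feature be a noise feature $x$. For every $t>0$, the probability that some calibrated solution selects it is strictly greater than $2\Phi(-t)$.
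\end{proposition}

\begin{proof}
Almost surely $x$ is not parallel to $y$. Then $\chi(b)=x^Tr(bx)/\|r(bx)\|$ is continuous, and it is nonpositive for large $b$. If $\chi(b)>t$ for some $b\ge0$, then $\chi(b')=t$ for some $b'>0$, and $b'$ is a calibrated solution. Put $\omega=Wy/\|Wy\|$, so that $\chi(0)=x^T\omega$. By symmetry, the feature is selected whenever $|x^T\omega|>t$, an event of probability $2\Phi(-t)$.

Now take $x=t\omega+v$ with $v\perp\omega$. Then $\chi(0)=t$ and $\chi'(0)=-v^TW(t\omega+v)/\|Wy\|$. This is positive when $v$ is a small negative multiple of $(I-\omega\omega^T)W\omega$, which is not zero. So $\sup_{b>0}\chi(b)>t$ on a neighborhood of this $x$. Part of that neighborhood, of positive probability, has $|x^T\omega|<t$.
\end{proof}

\subsection{Non-Gaussian features in fixed dimension}\label{sec:fixedp}

In the setting of \citet{Miller2019}, the reference law appears without (N). Let $p$ be fixed, and retain their assumptions of an asymptotically normal score and a $\sqrt n$-consistent fit. Let $W$ now be the Hessian at the true coefficients, which vanish on $\cN$. In place of vanishing correlation, suppose only that
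\[
n^{-1}X_\cN^TWX_\cA\to0,\qquad n^{-1}X_\cN^TWX_\cN\to v\Sigma,\qquad\lambda\sqrt{n/v}\to t,
\]
where $v>0$ and $\Sigma$ is nonsingular. The Taylor expansion in their proof gives
\[
X_\cN^T\rh/\sqrt{nv}=Z_n-\Sigma b_n,\qquad b_n=\sqrt{nv}\,\bh_\cN,
\]
with $Z_n$ converging in law to $Z$. By \eqref{eq:kkt}, $b_n$ solves \eqref{eq:ref} with input $Z_n$ and threshold $\lambda\sqrt{n/v}$. The scores and $b_n$ therefore converge in law to $(S^\circ,b^\circ)$, as in \citet{Knight2000}. By Lemma~\ref{lem:iso}, the selection probability of each noise feature has limit superior at most $2\Phi(-t)$. The statistic of \citet{Miller2019} converges to $S_j^\circ+b_j^\circ$. This equals $Z_j$ when feature $j$ is uncorrelated with the others, which is their conclusion.

\section{Discussion}

At a calibrated penalty, the least squares lasso selects Gaussian noise features exactly as a sequence-model lasso would, until the model saturates. The outcome and the remaining features have no influence on this distribution. Independence among the noise features is then the worst case in finite samples, as \citet{Breheny2019} conjectured. The conclusion carries over to the likelihoods of \citet{Miller2019} with an exponentially small remainder, provided that the score variance is estimated by the residual sum of squares.

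Three limitations remain. First, the finite-sample results use Gaussian noise features scaled by their population standard deviations. Scaling by sample standard deviations is not covered exactly. Second, the proofs are specific to the lasso, and we make no claim for the elastic net, MCP or SCAD. Third, we fix the estimated number of false discoveries rather than $\lambda$. For fixed $\lambda$ and $R$, it is natural to ask whether
\[
\P(\bh_j\ne0,\ \|\rh\|\le R)\le2\Phi(-n\lambda/R)
\]
holds for every convex loss and every $\Sigma$. We have neither proved nor disproved this inequality.

\end{document}
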